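# Exact light-front relations and $1/m_Q$ corrections for the decay constants and light-cone distribution amplitudes of heavy mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the light-front quark model, Hwang found one linear relation among the leading-twist light-cone distribution amplitudes (LCDAs) of $s$-wave pseudoscalar and vector heavy mesons, together with $f_P+f_V=2f_V^\perp$. We strengthen this result in two ways. In QCD, we derive the complete $1/m_Q$ correction to the three LCDAs at tree level in the hard matching. The relation survives every correction except one, an insertion of the longitudinal chromomagnetic field. In the model, for unequal quark masses and an arbitrary radial wave function, we show that any one of the three LCDAs determines the other two and all three decay constants in closed form. The transverse LCDA determines the longitudinal one even with an arbitrary $d$-wave admixture. For nodeless wave functions we obtain optimal bounds connecting $f_P$, $f_V/f_P$ and the first $\xi$-moment.

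## I. Introduction

Decay constants and LCDAs carry the nonperturbative information in hard exclusive processes [1]. A ground-state heavy meson doublet has three leading-twist LCDAs, $\phi_P$, $\phi_\parallel$ and $\phi_\perp$. In the light-front quark model (LFQM) with a common radial wave function, the expressions of Hwang [2] imply

$$f_P\phi_P+f_V\phi_\parallel=2f_V^\perp\phi_\perp,\qquad f_P+f_V=2f_V^\perp .\tag{1.1}$$

The second equality has an SU(6) precursor for light mesons [3]. Reference [2] prints the first without the decay constants, and we show below that they cannot be dropped.

Later LFQM studies have reached higher twists with specific trial functions [4,5]. The dependence on the radial function is listed as open in Ref. [5]. For a static heavy quark, the LCDA is known to be a one-dimensional integral of the radial function [6,7]; this is the closest precursor of our model results. A wave function has also been recovered from an LCDA within an algebraic Bethe–Salpeter ansatz [8].

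In QCD, the three LCDAs reduce at leading power to one function of heavy quark effective theory (HQET) [9]. The one-loop matching is known [10], and in the peak region it is the same for all three [11]. Reference [11] proposes their differences as a probe of power corrections but does not derive them. Power corrections to the related quasi-distributions have been estimated [12], while the 2026 lattice determination [13] uses leading-power matching. To our knowledge, the $1/m_Q$ terms have been worked out for the decay constants [14] but not for the LCDAs.

This paper asks what remains of Eq. (1.1) in QCD, and what else the model implies. The first question is answered by Eqs. (2.10)–(2.12), and the second by Eqs. (3.9)–(3.12), (3.18) and (3.19).

Section II contains the QCD analysis and Sec. III the light-front analysis. Section IV compares the results with published numbers, and Sec. V concludes.

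## II. Leading-twist LCDAs in QCD

### A. General framework

We work in the meson rest frame with $n=(1,0,0,-1)$ and leave straight Wilson lines implicit. Relativistically normalized states are divided by $\sqrt{M_i}$. Up to phases,

$$\langle0|\bar q(tn)\not\! n\,\Gamma_iQ(0)|i\rangle=\int d\omega\,e^{-i\omega t}X_i(\omega),\qquad X_i(\omega)=\frac{f_i}{\sqrt{M_i}}\,\phi_i\Big(\frac{\omega}{M_i}\Big).\tag{2.1}$$

Here $\Gamma_i=\gamma_5,1,\gamma^1$ and $f_i=f_P,f_V,f_V^\perp$ for $i=P,\parallel,\perp$. A tilde will denote the transform $\int d\omega\,e^{-i\omega t}$.

Let $q_u,q_l$ and $Q_u,Q_l$ be the upper and lower components in the Dirac representation, and put

$$L^\dagger=q_l^\dagger+q_u^\dagger\sigma_3,\qquad \mathcal Q=Q_u+\sigma_3Q_l .$$

Since $\gamma^0\not\! n=1+\alpha_3$, the three operators are, up to sign,

$$L^\dagger(tn)\,\tau\,\mathcal Q(0),\qquad \tau=1,\ \sigma_3,\ \sigma_1\quad\text{for}\quad P,\ \parallel,\ \perp .\tag{2.2}$$

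### B. Heavy quark framework

We expand in $1/m_Q$ at fixed $\omega\sim\Lambda_{\rm QCD}$. The matching at the scale $m_Q$ is done at tree level. Soft interactions are kept to all orders, in matrix elements of the regulated effective theory.

Let $h$ be the two-component heavy field, $\pi_j=iD^j$, $[\pi_i,\pi_j]=i\epsilon_{ijk}\mathcal B_k$ and $\Pi=in\cdot D=iD_0+\pi_3$. The standard expansion [14] has $Q_u=h$ and $Q_l=\vec\sigma\cdot\vec\pi\,h/2m_Q$, so that

$$\mathcal Q=\Big[1+\frac{\pi_3+i\sigma_2\pi_1-i\sigma_1\pi_2}{2m_Q}\Big]h,\qquad H=H_0+\frac{V_0-V_1-V_2-V_3}{2m_Q}.\tag{2.3}$$

Here $V_0=\int d^3x\,h^\dagger\vec\pi^{\,2}h$ and $V_j=\int d^3x\,h^\dagger\sigma_j\mathcal B_jh$, with no sum over $j$.

Let $|P\rangle$ now be the static pseudoscalar state, with energy $\bar\Lambda$, and write $\langle O\rangle=\langle0|O|P\rangle$. The two-particle LCDAs $\psi_\pm$ [9] and the twist-three quark–gluon LCDA $\psi_3=\Psi_A-\Psi_V$ [15] are

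$$F\tilde\psi_\pm(t)=\langle(q_l^\dagger\pm q_u^\dagger\sigma_3)(tn)\,h(0)\rangle,\qquad 2F\tilde\psi_3(t,t')=\langle L^\dagger(tn)\,\sigma_3\sigma_a[\Pi,\pi_a](t'n)\,h(0)\rangle,\tag{2.4}$$

where $a=1,2$ is summed and $F$ is the static decay constant.

The first-order change of a state is obtained by applying $\mathcal R(V_1+V_2+V_3-V_0)/2m_Q$, where $\mathcal R=(H_0-\bar\Lambda)^{-1}$ with the ground level omitted. Angular momentum forbids mixing within that level. With $O=L^\dagger(tn)h(0)$, we define

$$F\tilde K=-\langle O\mathcal RV_0\rangle,\qquad F\tilde Y=\langle O\mathcal RV_1\rangle=\langle O\mathcal RV_2\rangle,\qquad F\tilde Z=\langle O\mathcal RV_3\rangle,\tag{2.5}$$

$$F\tilde T=-\langle L^\dagger(tn)\,\sigma_3\sigma_a\pi_a\,h(0)\rangle .\tag{2.6}$$

Rotations about the third axis give the equality in the definition of $Y$. They also show that $a=1$ and $a=2$ contribute equally to $T$.

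The static vector states are $\Sigma_\tau|P\rangle$, where $\Sigma_\tau=\int d^3x\,h^\dagger\tau h$ commutes with $H_0$. Define signs by $\tau\sigma_j\tau=\eta_j\sigma_j$. On states with one heavy quark, $h\Sigma_\tau=\tau h$ and $V_j\Sigma_\tau=\eta_j\Sigma_\tau V_j$. Moving $\Sigma_\tau$ to the left, every term of Eq. (2.3) that contains $\sigma_j$ therefore contributes $\eta_j$ times its pseudoscalar value, where

$$(\eta_1,\eta_2,\eta_3)=(+,+,+),\ (-,-,+),\ (+,-,-)\quad\text{for}\quad P,\ \parallel,\ \perp .\tag{2.7}$$

The term $\pi_3h$ equals $\Pi h$, because $iD_0h=0$ at leading order. Translation invariance along $n$ turns it into $F(\bar\Lambda-\omega)\psi_+$.

To evaluate $T$ we use the operator method of Refs. [15,16]. Place the light field at $z$ and the heavy field at $y$, and choose the gauge $(x-z)\cdot A(x)=0$. At $y=0$ and $z=tn$,

$$\pi_a=-i\frac{\partial}{\partial y^a}+it\int_0^1d\alpha\,(1-\alpha)\,[\Pi,\pi_a](\alpha tn).\tag{2.8}$$

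The meson is at rest, so the derivative acts on the gauge-invariant matrix element as $+i\partial/\partial z^a$. This direction is tangent to the light cone. On the cone, with $z=(t,\vec z)$, rotational invariance, parity and Eq. (2.4) give

$$\langle q_l^\dagger(z)\vec\sigma h(0)\rangle=0,\qquad\langle q_u^\dagger(z)\vec\sigma h(0)\rangle=-\frac{F}{2t}(\tilde\psi_+-\tilde\psi_-)\,\vec z .\tag{2.9}$$

Substituting Eqs. (2.8) and (2.9) into Eq. (2.6), we find

$$\tilde T(t)=\frac it\big[\tilde\psi_+(t)-\tilde\psi_-(t)\big]-2it\int_0^1d\alpha\,(1-\alpha)\,\tilde\psi_3(t,\alpha t).\tag{2.10}$$

Collecting the terms with the signs (2.7), and writing $S=(\bar\Lambda-\omega)\psi_++K$, we obtain

$$\begin{aligned}
X_P&=F\psi_++\frac F{2m_Q}\,[S-T+2Y+Z],\\
X_\parallel&=F\psi_++\frac F{2m_Q}\,[S+T-2Y+Z],\\
X_\perp&=F\psi_++\frac F{2m_Q}\,[S-Z].
\end{aligned}\tag{2.11}$$

The QCD form of Eq. (1.1) is therefore

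$$\boxed{X_P(\omega)+X_\parallel(\omega)-2X_\perp(\omega)=\frac{2F}{m_Q}\,Z(\omega)+O(1/m_Q^2).}\tag{2.12}$$

No truncation of Fock space has been made, and the light quark may be massive. The kinetic energy, the quark–gluon LCDA and the transverse chromomagnetic field all cancel. By Ref. [11], the one-loop leading-power terms cancel in this combination as well.

The functions $K$, $Y$ and $Z$ are new nonperturbative quantities, but they obey sum rules. At $t=0$ only the scalar $q_l^\dagger h$ contributes to Eq. (2.5), so $\int Y\,d\omega=\int Z\,d\omega$.

For the first moments we take a massless light quark and use the following results of Ref. [9], written in our notation:

$$\begin{gathered}
\langle\omega\rangle_+=2\langle\omega\rangle_-=\tfrac43\bar\Lambda,\qquad
\langle\omega^2\rangle_+=2\bar\Lambda^2+\tfrac23\lambda_E^2+\tfrac13\lambda_H^2,\qquad
\langle\omega^2\rangle_-=\tfrac23\bar\Lambda^2+\tfrac13\lambda_H^2,\\
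\langle q_u^\dagger[iD_0,\vec\sigma\cdot\vec\pi]h\rangle=F\lambda_E^2,\qquad
\langle q_l^\dagger\vec\sigma\cdot\vec{\mathcal B}h\rangle=F\lambda_H^2,\qquad
\langle q_l^\dagger\vec\pi^{\,2}h\rangle=F(\bar\Lambda^2+\lambda_E^2+\lambda_H^2).
\end{gathered}\tag{2.13}$$

They imply $\tilde\psi_3(0,0)=(\lambda_E^2-\lambda_H^2)/3$ and $\int T\,d\omega=2\bar\Lambda/3$. Equation (2.11) then reproduces the known ratio $f_V^\perp/f_V=1-\bar\Lambda/3m_Q$ [14]. With $\mathcal M[f]=\int d\omega\,(\omega-\frac43\bar\Lambda)f$, Eq. (2.13) and the expansion of Eq. (2.10) to first order in $t$ give

$$\mathcal M[(\bar\Lambda-\omega)\psi_+]=-\tfrac29\bar\Lambda^2-\tfrac23\lambda_E^2-\tfrac13\lambda_H^2,\qquad
\mathcal M[T]=-\tfrac29\bar\Lambda^2+\tfrac23\lambda_E^2-\tfrac13\lambda_H^2 .\tag{2.14}$$

Next add $\zeta\int d^3x\,h^\dagger\mathcal Oh$ to $H_0$, with $\mathcal O=\vec\pi^{\,2}$ or $-\vec\sigma\cdot\vec{\mathcal B}$, so that $iD_0h=\zeta\mathcal Oh$. In the perturbed pseudoscalar state, of energy $E$, the light-quark Dirac equation gives

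$$\Omega\equiv\langle q_l^\dagger(E-iD_0)h\rangle=-\langle q_u^\dagger\vec\sigma\cdot\vec\pi\,h\rangle .$$

By parity and isotropy, the first moment of $\langle O\rangle$ is

$$\langle L^\dagger(E-\Pi)h\rangle=\Omega-\langle q_u^\dagger\sigma_3\pi_3h\rangle=\tfrac43\Omega .$$

The normalized moment is thus $\frac43\big[E-\zeta\langle q_l^\dagger\mathcal Oh\rangle/\langle q_l^\dagger h\rangle\big]$. At $\zeta=0$, $dE/d\zeta$ equals $\mu_\pi^2$ or $-\mu_G^2$, the usual kinetic and chromomagnetic parameters. Differentiating gives

$$\mathcal M[K]=\tfrac43(\mu_\pi^2-\bar\Lambda^2-\lambda_E^2-\lambda_H^2),\qquad\mathcal M[2Y+Z]=\tfrac43(\lambda_H^2-\mu_G^2).\tag{2.15}$$

Only $2Y+Z$ enters $X_P$ and $X_\parallel+2X_\perp$. The parameters $\mu_\pi^2$ and $\mu_G^2$ combine into the mass shifts, which are $(\mu_\pi^2-\mu_G^2)/2m_Q$ for $P$ and $(\mu_\pi^2+\mu_G^2/3)/2m_Q$ for $V$. The normalized first moments of the $X_i$ are then

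$$\begin{aligned}
\langle\omega\rangle_P&=\frac43(M_P-m_Q)-\frac{2\bar\Lambda^2+4\lambda_E^2}{3m_Q},\\
\frac{\langle\omega\rangle_\parallel+2\langle\omega\rangle_\perp}3&=\frac43(M_V-m_Q)-\frac{22\bar\Lambda^2+24\lambda_E^2+30\lambda_H^2}{27m_Q}.
\end{aligned}\tag{2.16}$$

These extend $\langle\omega\rangle_+=4\bar\Lambda/3$ by one order with no new parameter. They are heavy-quark counterparts of the equation-of-motion identities for the first moments of $K$ and $K^*$ [17].

## III. Formalism in the light-front approach

### A. General framework

The constituents have masses $m_1>m_2>0$, and the lighter one carries the momentum fraction $u=1-\bar u$. We write $m_\pm=m_1\pm m_2$, $\xi=1-2u$, and

$$A=um_1+\bar um_2,\qquad C=um_1-\bar um_2,\qquad s_0(u)=\frac{m_1^2}{\bar u}+\frac{m_2^2}u=m_+^2+\frac{C^2}{u\bar u}.\tag{3.1}$$

The squared invariant mass of the pair is $s=s_0(u)+\kappa_\perp^2/u\bar u$. Equivalently,

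$$\kappa_\perp^2=\frac s4\Big[v^2-\Big(\xi-\frac{m_+m_-}s\Big)^2\Big],\qquad v(s)=\frac{\sqrt{(s-m_+^2)(s-m_-^2)}}s .\tag{3.2}$$

At fixed $s$, the fraction $u$ thus fills an interval of length $v$. The relative longitudinal momentum is $\kappa_z=(m_+m_--\xi s)/2\sqrt s$.

The radial function of the model [2,18] is $\varphi=\sqrt{d\kappa_z/du}\,\mathcal F(|\vec\kappa|)$. Both $|\vec\kappa|$ and $u\bar u\,d\kappa_z/du$ depend on $s$ alone, and $d^2\kappa_\perp=\pi u\bar u\,ds$ after angular integration. The wave function and its normalization can therefore be written as

$$\varphi=\frac{8\pi^2}{\sqrt6}\sqrt{\frac{s-m_-^2}{u\bar u}}\;w(s),\qquad\frac{2\pi^2}3\int_{m_+^2}^\infty ds\,(s-m_-^2)\,v\,w^2=1 .\tag{3.3}$$

With $\chi_i=f_i\phi_i$, the amplitudes of Ref. [2] become

$$\chi_i(u)=\int_{s_0(u)}^\infty ds\,w(s)\Big[A+c_i\frac{\kappa_\perp^2}{\sqrt s+m_+}\Big],\qquad(c_P,c_\perp,c_\parallel)=(0,1,2).\tag{3.4}$$

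We also allow the vector meson independent $s$- and $d$-wave components [19]. To do so, replace $w$ times the vertex by $-a(s)\not\!\epsilon+b(s)\,\epsilon\cdot(k_1-k_2)$. Writing $(\Gamma'|\Gamma)={\rm Tr}[\Gamma'(\not\! k_1+m_1)\Gamma(\not\! k_2-m_2)]/4P^+$, the required traces at $P_\perp=0$ are

$$(\gamma^+|-\not\!\epsilon_L)=2u\bar u\sqrt s-\frac{m_-C}{\sqrt s},\quad(\gamma^+|1)=C,\quad(\gamma^+\gamma^1|\gamma^1)=-A,\quad(\gamma^+\gamma^1|1)=\kappa^1 .$$

For the two polarizations, $\epsilon\cdot(k_1-k_2)$ equals $2\kappa_z$ and $-2\kappa^1$. After the angular average,

$$\chi_\perp=\int_{s_0}^\infty ds\,[aA+b\kappa_\perp^2],\qquad
\chi_\parallel=\int_{s_0}^\infty ds\Big[a\Big(2u\bar u\sqrt s-\frac{m_-C}{\sqrt s}\Big)+2b\kappa_zC\Big].\tag{3.5}$$

This reduces to Eq. (3.4) for $a=w$ and $b=w/(\sqrt s+m_+)$.

We assume that the weights are real and continuous, with $w,a=O(s^{-3/2-\eta})$ and $b=O(s^{-2-\eta})$ for some $\eta>0$, and that the decay constants are nonzero. This includes the Gaussian and power-law functions of Ref. [2].

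The main tool is the map that exchanges the two solutions of $s_0(u)=s$:

$$u^*=\frac{m_2^2\bar u}{um_1^2+\bar um_2^2},\qquad r(u)=\frac{m_1m_2}{um_1^2+\bar um_2^2}.\tag{3.6}$$

In terms of $y=\ln(um_1/\bar um_2)$, it is the reflection $y\to-y$, and $s_0=m_1^2+m_2^2+2m_1m_2\cosh y$. Substitution gives

$$A(u^*)=rA(u),\qquad u^*\bar u^*=r^2u\bar u,\qquad r(u^*)=1/r,\qquad du^*/du=-r^2 .\tag{3.7}$$

We say that $\chi$ has degree $k$ if $\chi(u^*)=r^k\chi(u)$, and define

$$(\mathcal P\chi)(u)=\frac{\chi(u^*)-r^2\chi(u)}{r(1-r)} .\tag{3.8}$$

Because $m_1\ne m_2$, the denominator has just one zero. It is simple and lies at $u=u^*=m_2/m_+$, where the numerator also vanishes. Equation (3.7) shows that $\mathcal P\chi$ has degree one and $(1-\mathcal P)\chi$ has degree two. Moreover, $\mathcal P$ fixes functions of degree one and annihilates those of degree two.

For the pseudoscalar meson, Eq. (3.4) reads $\phi_P=A\,g(s_0)$ with $w=-f_P\,g'$. Equations (3.7) and (3.3) then give

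$$\boxed{\phi_P(u^*)=r(u)\,\phi_P(u),\qquad\frac1{f_P^2}=\frac{2\pi^2}3\int_{m_+^2}^\infty ds\,(s-m_-^2)\,v\,g'(s)^2 .}\tag{3.9}$$

Thus the part of the curve with $u\le m_2/m_+$ fixes the rest of the curve, the wave function and the decay constant.

For the general vector meson, Eq. (3.5) reads $\chi_\perp=A\,G_1(s_0)+u\bar u\,G_2(s_0)$, where

$$G_1(s)=\int_s^\infty a(s')\,ds',\qquad G_2(s)=\int_s^\infty(s'-s)\,b(s')\,ds' .$$

The two terms of $\chi_\perp$ have degrees one and two, so

$$G_1(s_0)=\frac{\mathcal P\chi_\perp}A,\qquad G_2(s_0)=\frac{(1-\mathcal P)\chi_\perp}{u\bar u},\qquad a=-G_1',\qquad b=G_2'' .\tag{3.10}$$

**The single function $\phi_\perp$ therefore determines both the $s$-wave and the $d$-wave component.** Equation (3.5) then gives $\phi_\parallel$ and $f_V/f_V^\perp$, and the norm of the state fixes $f_V^\perp$.

These statements have converses. Let $\phi$ be smooth, of unit integral and compactly supported in $(0,1)$. Then $\mathcal P\phi/A$ and $(1-\mathcal P)\phi/u\bar u$ are smooth and even in $y$. A smooth even function of $y$ is a smooth function of $y^2$ [20], and hence of $s_0$. Equation (3.10) thus yields admissible weights, so every such $\phi$ is the $\phi_\perp$ of some state. By the same argument, it is a $\phi_P$ exactly when it obeys the reflection law in Eq. (3.9).

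We now return to the setting of Ref. [2], with a common $w$. Equation (3.4) has the form $\chi_i=\chi_P+c_i\Delta$, where $\Delta$ has degree two. With $M=\sqrt s$,

$$\frac{\kappa_\perp^2}{M+m_+}=u\bar u(M-m_+)-\frac{C^2}{M+m_+}.$$

We insert $w=-f_Pg'$ and integrate by parts. The boundary terms vanish, because $\kappa_\perp=0$ at $s_0$ and $Mg\to0$ at infinity. This gives

$$\boxed{\frac{f_i}{f_P}\,\phi_i(u)=\phi_P(u)+c_i\int_{\sqrt{s_0(u)}}^\infty dM\,g(M^2)\Big[u\bar u+\frac{C(u)^2}{(M+m_+)^2}\Big],}\tag{3.11}$$

where $g$ is read off from $g(s_0(u))=\phi_P(u)/A(u)$. The inverse is algebraic:

$$\boxed{f_P\phi_P=f_V\,\mathcal P\phi_\parallel=f_V^\perp\,\mathcal P\phi_\perp,\qquad f_V^\perp\phi_\perp=\tfrac12f_V(1+\mathcal P)\phi_\parallel .}\tag{3.12}$$

Integration over $u$ fixes the ratios of the decay constants, and Eq. (3.9) fixes their scale. **Given the quark masses, any one LCDA determines the other two and all three decay constants.** Equation (1.1), by comparison, needs two LCDAs and two decay constants as input.

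The last relation in Eq. (3.12) holds for any pure $s$-wave vector meson, whatever the pseudoscalar wave function. Integrating it, and substituting $u\to u^*$ in the first term of Eq. (3.8), gives the principal-value sum rule

$$\frac{f_V^\perp}{f_V}=\frac12+\frac12\,{\rm P}\!\!\int_0^1du\,\frac{r(1+r^3)}{r-1}\,\phi_\parallel(u).\tag{3.13}$$

We turn to the bounds. Using Eq. (3.2) and $A=(m_+-m_-\xi)/2$, the integrals at fixed $s$ are

$$N(s)\equiv\int A\,du=\frac{m_+v(s-m_-^2)}{2s},\qquad\int\kappa_\perp^2du=\frac{sv^3}6,\qquad\int\xi A\,du=\frac{m_+m_-}sN-\frac{m_-v^3}6 .\tag{3.14}$$

The function $\nu=Nw/f_P$ has unit integral over $s$. With $R=f_V/f_P$, $\delta=m_-/m_+$ and $\gamma=\sqrt s/m_+$, Eqs. (3.3), (3.4) and (3.14) give

$$R=\frac13+\frac23\int\gamma\,\nu\,ds,\qquad\langle\xi\rangle_P=\frac\delta3\Big(4\int\gamma^{-2}\nu\,ds-1\Big),\tag{3.15}$$

$$\frac1{f_P^2}=\int\frac{\nu^2}\rho\,ds,\qquad\rho(s)=\frac{3m_+^2\,v\,(s-m_-^2)}{8\pi^2s^2}.\tag{3.16}$$

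From here on the wave function is nodeless, meaning $w\ge0$. Then $\nu$ is a probability density and $R>1$. Equation (1.1) gives

$$\phi_P+\phi_\parallel-2\phi_\perp=\frac{R-1}{R+1}\,(\phi_P-\phi_\parallel).\tag{3.17}$$

The right side cannot vanish identically, since $\phi_\parallel$ has the nonzero degree-two part $2\Delta/f_V$. The unweighted relation printed in Ref. [2] is therefore never exact. Its error is, however, the product of two small spin splittings.

The pair $(\int\gamma\,\nu\,ds,\int\gamma^{-2}\nu\,ds)$ lies in the open set $\{(p,q):p>1,\ p^{-2}<q<1\}$, by the strict Jensen inequality. The attainable pairs form a convex set. Narrow densities approach every point $(\gamma,\gamma^{-2})$, so this convex set is dense in the open set and hence fills it. A pair $(R,\langle\xi\rangle_P)$ therefore occurs **if and only if**

$$\boxed{R>1,\qquad\frac\delta3\Big[\frac{16}{(3R-1)^2}-1\Big]<\langle\xi\rangle_P<\delta .}\tag{3.18}$$

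Finally, let $\bar\gamma=(3R-1)/2$ and $x_+=\max(x,0)$. For any $\gamma_0>\bar\gamma$ we have $\gamma_0-\bar\gamma\le\int(\gamma_0-\gamma)_+\,\nu\,ds$. The Cauchy–Schwarz inequality and Eq. (3.16) give

$$f_P^2\le\min_{\gamma_0>\bar\gamma}\frac1{(\gamma_0-\bar\gamma)^2}\int_{m_+^2}^\infty ds\,(\gamma_0-\gamma)_+^2\,\rho(s).\tag{3.19}$$

Both steps are equalities for $\nu\propto(\gamma_0-\gamma)_+\,\rho$. Since $\rho\sim1/s$ at large $s$, the mean of $\gamma$ in this family runs continuously from $1$ to $\infty$. The bound is thus attained for every $R>1$.

### B. Heavy quark framework

Let $m_1=m_Q\to\infty$ with $\omega=um_1$ and $E=\sqrt s-m_1$ fixed. The LCDA takes the form found in Ref. [6],

$$\psi_+=(\omega+m_2)\,\hat g(E_0),\qquad E_0=\frac{\omega^2+m_2^2}{2\omega},$$

and the reflection becomes $\omega\to m_2^2/\omega$. In Eq. (3.11) the $C^2$ term is suppressed by one more power of $m_Q$, which leaves

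$$\frac{\chi_i}{\chi_P}=1+\frac{c_i}{2m_Q}\frac{T_{\rm LF}}{\psi_+},\qquad T_{\rm LF}=2\omega\int_{E_0}^\infty\hat g\,dE,\qquad\frac d{d\omega}\frac{T_{\rm LF}}\omega=-\frac{\omega-m_2}{\omega^2}\,\psi_+ .\tag{3.20}$$

This can be checked against Sec. II. For $\psi_3=0$, Eq. (2.10) gives $T=\int_0^\omega(\psi_--\psi_+)\,d\omega'$. In the same approximation, the light-quark equation of motion equates this integral to $\omega\psi_--m_2\psi_+$ [21]. Eliminating $\psi_-$ yields the differential equation in Eq. (3.20), with the same condition $T/\omega\to0$ at infinity. Hence $T_{\rm LF}=T$: the spin splittings of the model are those of QCD with $\psi_3=Y=Z=0$.

In the same limit, with $F^2=m_Qf_P^2$ and $\nu$ now a density in $E$, Eqs. (3.15) and (3.16) become

$$\langle\omega\rangle_+=\int W\nu\,dE,\qquad\frac1{F^2}=\int\frac{\nu^2}{\hat\rho}\,dE,$$

$$W=\frac{4E-m_2}3,\qquad\hat\rho=\frac3{\pi^2}(E+m_2)^{3/2}(E-m_2)^{1/2}.$$

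Write $3W=\frac34\cdot2(E+m_2)+\frac14\cdot10(E-m_2)$. The weighted arithmetic–geometric mean inequality then gives

$$\hat\rho\,dE\le\frac{81}{16\sqrt5\,\pi^2}\,W^2dW .$$

Repeating the argument for Eq. (3.19) with the test function $(\frac53\langle\omega\rangle_+-W)_+$, we obtain

$$F^2\le\frac{125\sqrt5}{128\pi^2}\,\langle\omega\rangle_+^3\simeq0.221\,\langle\omega\rangle_+^3 .\tag{3.21}$$

This holds for every nodeless wave function and every light-quark mass.

## IV. Numerical results and discussions

The numbers below come from substituting published values into the closed formulas above.

Equation (3.18) is equivalent to a lower bound on the ratio of decay constants,

$$R>R_{\min}=\frac13+\frac43\Big(1+\frac{3\langle\xi\rangle_P}{\delta}\Big)^{-1/2}.$$

Table 1 evaluates it with the central values of Ref. [2]. We use the moduli of the first moments tabulated there, since $\xi=1-2u$ has a positive mean for those curves. For the Gaussian $B$ and $B_s$ wave functions, one moment gives $f_V/f_P$ to about one percent.

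**Table 1.** The lower bound on $f_V/f_P$ for the Gaussian (power-law) parameters of Ref. [2].

| | $\delta$ | $\langle\xi\rangle_P$ | $R_{\min}$ | $R$ of Ref. [2] |
|---|---|---|---|---|
| $D$ | 0.692 (0.775) | 0.288 (0.251) | 1.223 (1.283) | 1.26 (1.49) |
| $D_s$ | 0.512 (0.643) | 0.213 (0.207) | 1.223 (1.284) | 1.27 (1.51) |
| $B$ | 0.900 (0.930) | 0.617 (0.531) | 1.096 (1.143) | 1.10 (1.22) |
| $B_s$ | 0.830 (0.883) | 0.549 (0.486) | 1.105 (1.152) | 1.11 (1.24) |

Reference [2] observed that the three curves nearly coincide even when the decay constants differ widely. Equation (2.11) contains a mechanism for this. For $m_2=0$ and $\psi_3=0$, one has $T=\omega\int_\omega^\infty d\omega'\,\psi_+(\omega')/\omega'$. This is proportional to $\psi_+$ exactly when $\psi_+\propto\omega e^{-\omega/\lambda}$. For that shape, $T$ splits the decay constants and leaves the normalized curves equal. The static curve of Ref. [2] was found there to be close to this shape.

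That curve was fitted to $\langle\omega\rangle_+=0.60$ GeV. Equation (3.21) then requires $F\le0.219\ {\rm GeV}^{3/2}$, or $F/\sqrt{M_B}\le96$ MeV. No nodeless static wave function can combine this moment with the value $f_B=204$ MeV used in the finite-mass fit, which would require $\langle\omega\rangle_+\ge0.99$ GeV.

The lattice value $f_{B^*}/f_B=0.941(26)$ [22] lies about two standard deviations below the bound $R>1$, and so disfavors a common nodeless wave function. Equations (3.9), (3.10) and (3.13) do not use that assumption.

The QCD results have two limitations. First, $K$, $Y$ and $Z$ are constrained by sum rules but are not computed. Second, moments of the full QCD amplitudes also receive hard contributions from $u\sim1$. These add $2\alpha_sf_P/3\pi$ to $f_P+f_V-2f_V^\perp(m_Q)$, as follows from the one-loop coefficients collected in Ref. [11]. They also add terms of order $\alpha_sm_Q$ to Eq. (2.16), which must be included before comparing with lattice moments.

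## V. Conclusions

We have derived the tree-level $1/m_Q$ corrections to the three leading-twist LCDAs of the ground-state heavy mesons. At this order, the relation (1.1) is broken in QCD only by the longitudinal chromomagnetic field. The operator corrections are given by standard HQET amplitudes. The pseudoscalar first moment and the polarization-averaged vector first moment require no new parameter.

In the light-front quark model with unequal masses, the three LCDAs and their decay constants are all fixed by any one of the curves. The reason is a reflection law that follows from rotational invariance. The same law lets $\phi_\perp$ determine a general mixture of $s$ and $d$ waves. For nodeless wave functions, the allowed region of $f_V/f_P$ and $\langle\xi\rangle_P$ is found exactly, as is the largest possible $f_P$ at a given $f_V/f_P$.
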